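# Balanced Null Spaces from One Optimal Vertex: an Elementary Proof of the Xu–Hassibi Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of $\ell_1$ minimization on approximately sparse signals is governed by the "balancedness" of the null space of the measurement matrix. For a uniformly distributed null space, Xu and Hassibi obtained an explicit tradeoff between the number of measurements, the sparsity and the recovery error. Their proof uses a Grassmann angle formula from integral geometry, followed by Laplace and large deviation analyses of polytope angles. We give an elementary proof of the same tradeoff, with the same exponents. The measurements are added one at a time until a dual certificate appears, and one optimal vertex of the set of certificates is examined. Rotational invariance splits the resulting probability into two factors, each of which is bounded in a few lines. No integral geometry, Gaussian comparison theorem or concentration of measure is used. The bound holds in every finite dimension, and it also gives both sides of the "weak" phase transition.

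## I. Introduction

In compressive sensing, a signal $\mathbf x\in\mathbb R^n$ is observed through $\mathbf y=A\mathbf x$, where $A$ is an $m\times n$ matrix and $m<n$. The standard decoder returns a solution $\hat{\mathbf x}$ of

$$
\min\|\mathbf x'\|_1\quad\text{subject to}\quad A\mathbf x'=\mathbf y. \tag{1}
$$

We are interested in the regime where both $m$ and the number $k$ of significant entries of $\mathbf x$ are proportional to $n$.

### A. $\ell_1$ Minimization for Exactly Sparse Signals

Candès and Tao [3] showed, through restricted isometries, that a Gaussian matrix lets (1) recover all signals with a small enough proportion of nonzero entries. Donoho [2] obtained a much larger proportion by counting the faces of a randomly projected cross-polytope, building on [4], [5].

### B. $\ell_1$ Minimization for Approximately Sparse Signals

Let $C\ge1$, and write $\overline K=\{1,\dots,n\}\setminus K$. We call the null space $Z$ of $A$ *$(k,C)$-balanced* if

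$$
C\|\mathbf w_K\|_1\le\|\mathbf w_{\overline K}\|_1\qquad\text{for all }\mathbf w\in Z\text{ and all }|K|\le k. \tag{2}
$$

Xu and Hassibi [1] extended Donoho's threshold from $C=1$ to every $C$. Their threshold is defined through three exponents.

Let $\phi$ be the standard normal density, $Q(t)=\int_t^\infty\phi$ its tail, and $p(t)=1-2Q(t)$. Let $H$ be the binary entropy, with natural logarithms. For $0<\zeta<1$ and $\zeta\le\nu\le1$, put $\nu'=(C^2-1)\zeta+\nu$ and

$$
\psi_{com}(\nu;\zeta)=\nu\log2+H(\zeta)+(1-\zeta)H\Big(\frac{\nu-\zeta}{1-\zeta}\Big), \tag{3}
$$

$$
\psi_{ext}(\nu;\zeta)=\inf_{t>0}\Big\{\frac{\nu't^2}{2}-(1-\nu)\log p(t)\Big\}, \tag{4}
$$

$$
\psi_{int}(\nu;\zeta)=\max_{s\ge0}\Big\{-\frac{\nu's^2}{2}-(\nu-\zeta)\log Q(s)\Big\}. \tag{5}
$$

These are the exponents of [1]; Appendix B checks the change of notation. Set $\psi_{net}=\psi_{com}-\psi_{int}-\psi_{ext}$ and

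$$
\rho_N(\delta,C)=\sup\{\rho\in(0,1):\ \psi_{net}(\nu;\rho\delta)<0\text{ for all }\nu\in[\delta,1]\}.
$$

Parts (b) and (c) below are the main theorem of [1], with the sparsity threshold derived there. Part (a) is a finite-dimensional form of it.

**Theorem 1.** *Let $C\ge1$, and let the null space $Z$ of $A$ be uniformly distributed among the $(n-m)$-dimensional subspaces of $\mathbb R^n$.*

*(a) For all integers $1\le k\le m<n$,*

$$
P\big(Z\text{ is not }(k,C)\text{-balanced}\big)\le36\,Cn^2\sum_{l=m+1}^n e^{\,n\psi_{net}(l/n;\,k/n)}.
$$

*(b) For every $\delta\in(0,1)$ we have $\rho_N(\delta,C)>0$. If $m/n\to\delta$ and $0<\rho<\rho_N(\delta,C)$, then there is $c>0$ such that, for all large $n$, the subspace $Z$ is $(\lfloor\rho\delta n\rfloor,C)$-balanced with probability at least $1-e^{-cn}$.*

*(c) If $C>1$, then on the event in (b), for all $\mathbf x\in\mathbb R^n$ and all $|K|\le\rho\delta n$, every solution of (1) satisfies*

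$$
\|\hat{\mathbf x}-\mathbf x\|_1\le\frac{2(C+1)}{C-1}\|\mathbf x_{\overline K}\|_1. \tag{6}
$$

The difficulty lies in reaching the curve $\rho_N$. Restricted isometries, Gordon's escape theorem [6], [7], [8, Theorem 9.29] and the Rice method [9] all give balancedness for some positive proportion, but they lead to other curves. For $C=1$, Stojnic [10], [11] obtained refined thresholds and large deviation rates from an exponential form of Gordon's comparison theorem, and matched the rates to the geometric ones by a further calculation. The theory of conic intrinsic volumes [12], [13] avoids computing individual angles, but it rests on the conic Crofton formula. Even the streamlined derivation of that formula in [14] passes through the kinematic formula and the Gauss–Bonnet relation.

The proof given here uses none of these results. Its main step, Lemma 3, needs only that a linear function on a polytope is minimized at a vertex and that the Gaussian distribution is rotationally invariant. The large deviation analysis of the internal angle is replaced by a single inclusion of events.

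Several ingredients are borrowed. The union bound over supports and signs, and the division into three exponents, come from [1], [2]. Lemma 1 is standard [1], [15], as are dual certificates [3], [16]. Taking measurements until recovery succeeds was studied in [17]. Summing over candidate vertices or facets by symmetry is classical for random polytopes and random linear programs [18], [19]. The inequality of Lemma 3 can also be deduced from the Crofton formula. Our contribution is its direct proof, together with the short angle estimates.

Section II puts the null space condition in dual form, and Section III bounds the probability that it fails. Section IV deduces Theorem 1 from two estimates, which are proved in Sections V and VI. Section VII treats the weaker notions of robustness, and Section VIII concludes. The appendix contains the elementary properties of the exponents.

## II. The Null Space Condition and Its Dual

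We first recall why balancedness controls the recovery error.

**Lemma 1.** *If $C>1$ and $Z$ is $(k,C)$-balanced, then (6) holds for all $\mathbf x$ and all $|K|\le k$.*

*Proof.* The vector $\mathbf w=\hat{\mathbf x}-\mathbf x$ lies in $Z$, and

$$
\|\mathbf x\|_1\ge\|\mathbf x+\mathbf w\|_1\ge\|\mathbf x_K\|_1-\|\mathbf w_K\|_1+\|\mathbf w_{\overline K}\|_1-\|\mathbf x_{\overline K}\|_1 .
$$

By (2), $\|\mathbf w_K\|_1\le\|\mathbf w\|_1/(C+1)$. Hence $2\|\mathbf x_{\overline K}\|_1\ge\|\mathbf w\|_1-2\|\mathbf w_K\|_1\ge\frac{C-1}{C+1}\|\mathbf w\|_1$. ∎

Condition (2) holds if and only if, for each of the $2^k\binom nk$ choices of a set $K$ of size $k$ and signs $\sigma\in\{\pm1\}^K$,

$$
C\langle\sigma,\mathbf w_K\rangle\le\|\mathbf w_{\overline K}\|_1\qquad\text{for all }\mathbf w\in Z. \tag{7}
$$

**Lemma 2.** *Condition (7) holds if and only if the row space $Z^\perp$ of $A$ meets the cube*

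$$
F=\{\mathbf v\in\mathbb R^n:\ \mathbf v_K=C\sigma,\ \ |v_j|\le1\text{ for }j\notin K\}.
$$

*Proof.* If $\mathbf v\in Z^\perp\cap F$ and $\mathbf w\in Z$, then $C\langle\sigma,\mathbf w_K\rangle=-\langle\mathbf v_{\overline K},\mathbf w_{\overline K}\rangle\le\|\mathbf w_{\overline K}\|_1$.

If $Z^\perp\cap F=\emptyset$, strict separation gives $\mathbf w\in Z$ with $0<\min_{\mathbf v\in F}\langle\mathbf v,\mathbf w\rangle=C\langle\sigma,\mathbf w_K\rangle-\|\mathbf w_{\overline K}\|_1$. ∎

## III. The Optimal Vertex Framework for the Null Space Condition

Let $P_1$ be the probability that (7) fails for one given pair $(K,\sigma)$. By symmetry we may take $K=\{1,\dots,k\}$ and $\sigma=(1,\dots,1)$.

Let $G$ be an $n\times n$ matrix with independent $N(0,1)$ entries, and let $G_l$ consist of its first $l$ rows. The null space of $G_m$ is uniformly distributed, so we may assume that $A=G_m$. Define

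$$
L=\min\{l:\ \text{the row space of }G_l\text{ meets }F\}.
$$

Almost surely $G$ is invertible, and then $L\le n$. By Lemma 2,

$$
P_1=P(L>m)=\sum_{l=m+1}^nP(L=l). \tag{8}
$$

For $k\le l\le n$, write $\zeta=k/n$ and $\nu=l/n$, and put

$$
\mathbf b=(\underbrace{C,\dots,C}_{k},\underbrace{1,\dots,1}_{l-k})\in\mathbb R^l,\qquad r=\|\mathbf b\|_2=\sqrt{n\nu'}.
$$

Let $\mathbf g^\perp$ be the orthogonal projection onto $\mathbf b^\perp$ of a standard Gaussian vector $\mathbf g\in\mathbb R^l$, and let $z\sim N(0,1)$. Define

$$
\beta_l=P\big(g_j^\perp>0\text{ for all }k<j\le l\big),\qquad\gamma_l=E\big[p(|z|/r)^{n-l}\big].
$$

These numbers are the internal and external angles of [1]. We keep the names, but use only the definitions just given.

**Lemma 3.** *We have $P(L\le k)=\gamma_k$, and for $k<l\le n$,*

$$
P(L=l)\le2\binom{n-k}{l-k}2^{l-k}\,\beta_l\,\gamma_l .
$$

*Proof.* Let $\mathbf a_1,\dots,\mathbf a_n\in\mathbb R^l$ be the columns of $G_l$. Then $L\le l$ exactly when the set

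$$
Y=\{\mathbf u\in\mathbb R^l:\ \langle\mathbf a_i,\mathbf u\rangle=C\text{ for }i\le k,\ \ |\langle\mathbf a_j,\mathbf u\rangle|\le1\text{ for }j>k\}
$$

is nonempty. Almost surely any $l$ columns are linearly independent, so $Y$ is bounded. Also, almost surely no point makes more than $l$ of the $n$ constraints tight. Indeed, $l$ tight constraints with prescribed signs determine a nonzero point, and its inner product with any other column has a continuous distribution. We discard these null events, and assume $l>k$ in Steps 1–3.

*Step 1: choosing a vertex.* If $L=l$, then $Y$ is nonempty. It contains no point with $u_l=0$, since such a point would give $L\le l-1$. As $Y$ is convex, $u_l$ has constant sign on $Y$. Negating the last row of $G_l$ exchanges the two signs, so at the cost of a factor $2$ we may require $u_l>0$ on $Y$.

Take a vertex of $Y$ that minimizes $u_l$. Exactly $l-k$ of the inequalities are tight there, and their indices and signs can be chosen in $\binom{n-k}{l-k}2^{l-k}$ ways. Permuting and negating the columns $\mathbf a_j$ with $j>k$ changes neither $Y$ nor the law of $G_l$, so it suffices to consider one choice. Put

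$$
B=[\mathbf a_1,\dots,\mathbf a_l],\qquad\mathbf u^*=B^{-T}\mathbf b .
$$

Let $\mathcal E$ be the event that $\mathbf u^*$ lies in $Y$, minimizes $u_l$ over $Y$, and has $u_l^*>0$. We have shown that

$$
P(L=l)\le2\binom{n-k}{l-k}2^{l-k}P(\mathcal E). \tag{9}
$$

*Step 2: using optimality.* Let $\boldsymbol\lambda=B^{-1}\mathbf e_l$, where $\mathbf e_j$ denotes the $j$-th coordinate vector. For any $\mathbf b'\in\mathbb R^l$, the last coordinate of $B^{-T}\mathbf b'$ is $\langle\boldsymbol\lambda,\mathbf b'\rangle$.

Suppose that $\mathcal E$ occurs, so that $\langle\boldsymbol\lambda,\mathbf b\rangle>0$. The constraints with index above $l$ are slack at $\mathbf u^*$. Hence, for $k<j\le l$ and small $\epsilon>0$, the point $B^{-T}(\mathbf b-\epsilon\mathbf e_j)$ lies in $Y$, and minimality gives $\lambda_j\le0$. Consequently the vector

$$
\mathbf h=\frac{\langle\boldsymbol\lambda,\mathbf b\rangle}{r^2}\,\mathbf b-\boldsymbol\lambda\ \in\ \mathbf b^\perp
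$$

has $h_j>0$ for all $k<j\le l$.

*Step 3: rotating about $\mathbf b$.* Let $R$ be independent of $G$ and uniformly distributed on the group of orthogonal $l\times l$ matrices that fix $\mathbf b$. Replace $B$ by $BR^T$ and keep the other columns. This preserves the law of $G_l$. It leaves $\mathbf u^*$ unchanged, and it turns $\boldsymbol\lambda$ into $R\boldsymbol\lambda$ and $\mathbf h$ into $R\mathbf h$.

Given $G$, the vector $R\mathbf h$ is either zero or, like $\mathbf g^\perp$, has a uniformly distributed direction in $\mathbf b^\perp$. Therefore

$$
\begin{aligned}
P(\mathcal E)&\le P\big(|\langle\mathbf a_j,\mathbf u^*\rangle|\le1\text{ for }j>l,\ \ (R\mathbf h)_j>0\text{ for }k<j\le l\big)\\
&\le\beta_l\,P\big(|\langle\mathbf a_j,\mathbf u^*\rangle|\le1\text{ for }j>l\big).
\end{aligned} \tag{10}
$$

*Step 4: the length of $\mathbf u^*$.* The equation $B^T\mathbf u^*=\mathbf b$ says that $\mathbf u^*$ is normal to the hyperplane $B(\mathbf b^\perp)$ and that $\langle\mathbf u^*,B\mathbf b/r\rangle=r$. The vector $B\mathbf b/r$ is standard Gaussian and independent of the restriction of $B$ to $\mathbf b^\perp$. Its component $z$ along a unit normal of that hyperplane is thus $N(0,1)$, and $\|\mathbf u^*\|_2=r/|z|$.

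Given $B$, the numbers $\langle\mathbf a_j,\mathbf u^*\rangle$ with $j>l$ are independent $N(0,\|\mathbf u^*\|_2^2)$ variables. So the last probability in (10) equals $\gamma_l$. Together with (9), this proves the inequality.

Step 4 also applies when $l=k$. In that case $\mathbf u^*$ is the only possible point of $Y$, so $P(L\le k)=\gamma_k$. ∎

## IV. Evaluating the Bound on the Sparsity

We need the following two estimates, in which the exponents are evaluated at $\nu=l/n$ and $\zeta=k/n$.

**Lemma 4.** *For $k\le l\le n$, we have $\gamma_l\le3C\sqrt n\,e^{-n\psi_{ext}}$.*

**Lemma 5.** *For $k<l\le n$, we have $\beta_l\le6n^{3/2}e^{-n\psi_{int}}$.*

We also need two properties of the net exponent, which are verified in Appendix A.

**Lemma 6.** *The function $\psi_{net}$ is jointly continuous on $\{0<\zeta<1,\ \zeta\le\nu\le1\}$. For fixed $\delta\in(0,1)$, it tends to $-\infty$ as $\zeta\to0$, uniformly in $\nu\in[\delta,1]$.*

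*Proof of Theorem 1.* Put $\psi_W=\psi_{net}-H(\zeta)-\zeta\log2$. Lemmas 3–5 and the inequality $\binom Nj\le e^{NH(j/N)}$ give

$$
P(L=l)\le36\,Cn^2e^{\,n\psi_W(l/n;\,k/n)},\qquad k<l\le n. \tag{11}
$$

Insert this in (8) and sum over the $2^k\binom nk\le e^{n(H(\zeta)+\zeta\log2)}$ pairs $(K,\sigma)$. This proves (a).

Lemma 6 shows that $\rho_N>0$. Given $\rho<\rho_N$, choose $\rho_1\in(\rho,1)$ such that $\psi_{net}(\nu;\rho_1\delta)<0$ on $[\delta,1]$, and let $k=\lfloor\rho_1\delta n\rfloor$. For large $n$ we have $\rho\delta n\le k\le m$. By continuity and compactness, there is $c>0$ such that $\psi_{net}(l/n;k/n)\le-2c$ for all large $n$ and all $m<l\le n$.

By (a), the subspace $Z$ then fails to be $(k,C)$-balanced with probability at most $36Cn^3e^{-2cn}$, which is eventually below $e^{-cn}$. This proves (b), and (c) follows from Lemma 1. ∎

## V. Bounding the External Angle

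*Proof of Lemma 4.* Let $f(t)$ be the expression in braces in (4). It is at least $\psi_{ext}$ and also at least $\nu't^2/2$. Integrating against the density of $|z|/r$ gives

$$
\gamma_l=r\sqrt{\tfrac2\pi}\int_0^\infty e^{-nf(t)}dt\le e^{-(n-1)\psi_{ext}}\;r\sqrt{\tfrac2\pi}\int_0^\infty e^{-\nu't^2/2}dt=\sqrt n\,e^{-(n-1)\psi_{ext}}.
$$

Now $\nu'\le C^2$, and $p(1/C)\ge p(1)/C$ by concavity. Hence $e^{\psi_{ext}}\le e^{f(1/C)}\le Ce^{1/2}/p(1)<3C$. ∎

## VI. Bounding the Internal Angle

We use a weak form of Birnbaum's inequality [20]:

$$
Q(x)\ge\frac{\phi(x)}{1+x},\qquad x\ge0. \tag{12}
$$

To verify it, note that the left side minus the right side vanishes at infinity and has derivative $-x\phi(x)/(1+x)^2\le0$.

By (12), the derivative in $s$ of the expression in (5) is at most

$$
-\nu's+(\nu-\zeta)(1+s)=\nu-\zeta-C^2\zeta s .
$$

The maximum in (5) is therefore attained at some point of the interval

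$$
0\le s\le\frac1{C^2\zeta}. \tag{13}
$$

*Proof of Lemma 5.* Write $\mathbf g=\mathbf g^\perp+\xi\,\mathbf b/r$, where $\xi\sim N(0,1)$ is independent of $\mathbf g^\perp$. If $g_j^\perp>0$ for all $k<j\le l$ and $\xi>rs$, then $g_j>s$ for all these $j$. The $g_j$ are independent, so

$$
\beta_l\,Q(rs)\le Q(s)^{l-k}.
$$

Take the maximizing $s$ from (13) and apply (12) to $Q(rs)$. This gives

$$
\beta_l\le\sqrt{2\pi}\,(1+rs)\,e^{r^2s^2/2}Q(s)^{l-k}=\sqrt{2\pi}\,(1+rs)\,e^{-n\psi_{int}}.
$$

Finally, $r\le C\sqrt n$ and $s\le n/C^2$, so $\sqrt{2\pi}(1+rs)\le6n^{3/2}$. ∎

## VII. The "Weak", "Sectional" and "Strong" Thresholds

Theorem 1 concerns "strong" robustness, in which (7) is required for all $K$ and $\sigma$. The "sectional" condition of [1] requires (7) for one $K$ and all $\sigma$. The "weak" condition concerns a fixed $\mathbf x_K$, which we take to have no zero entries, and reads

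$$
\|\mathbf x_K+\mathbf w_K\|_1+\|\mathbf w_{\overline K}\|_1/C\ge\|\mathbf x_K\|_1\qquad\text{for all }\mathbf w\in Z.
$$

It is equivalent to (7) with $\sigma=-\operatorname{sign}(\mathbf x_K)$, because $\|\mathbf x_K+\mathbf w_K\|_1\ge\|\mathbf x_K\|_1-\langle\sigma,\mathbf w_K\rangle$, with equality for small $\mathbf w$.

By (8) and (11), the bound of Theorem 1(a) holds for the weak condition with $\psi_W$ in place of $\psi_{net}$. It holds for the sectional condition with $\psi_W+\zeta\log2$. Since (11) is also valid for $k<l\le m$, we can locate the weak threshold from both sides.

**Theorem 2.** *Let $C\ge1$, $k/n\to\zeta$ and $m/n\to\delta$, where $0<\zeta<\delta<1$. Let $t_*$ be the unique positive solution of*

$$
2(1-\zeta)\Big(\frac{\phi(t)}t-Q(t)\Big)=C^2\zeta, \tag{14}
$$

*and put $\delta_W=\zeta+2(1-\zeta)Q(t_*)$. If $\delta>\delta_W$, then $P_1\to0$. If $\delta<\delta_W$, then $P_1\to1$. In both cases the convergence is exponentially fast.*

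For $C=1$ this is the known form of the weak threshold [7], [11]. Two-sided transitions for general convex cones are established in [12].

*Proof.* The function $\phi(t)/t-Q(t)$ has derivative $-\phi(t)/t^2$ and decreases from $\infty$ to $0$, so $t_*$ is well defined. We claim that $\psi_W(\nu;\zeta)<0$ for every $\nu\in[\zeta,1]$ other than $\delta_W$.

First let $\nu<1$. Put $\theta=(\nu-\zeta)/(1-\zeta)$, and let $t>0$ attain the infimum in (4). Choosing $s=t$ in (5) cancels the quadratic terms and leaves

$$
\psi_W\le(1-\zeta)\big[H(\theta)+\theta\log(2Q(t))+(1-\theta)\log(1-2Q(t))\big].
$$

The bracket is minus a relative entropy, so it is negative unless $\theta=2Q(t)$. In that case $1-\nu=(1-\zeta)p(t)$ and $\nu'=C^2\zeta+2(1-\zeta)Q(t)$. The stationarity condition $\nu't=2(1-\nu)\phi(t)/p(t)$ then becomes (14), so $t=t_*$ and $\nu=\delta_W$.

For $\nu=1$ we have $\psi_W=(1-\zeta)\log2-\psi_{int}$. This is negative, since the expression in (5) equals $(1-\zeta)\log2$ at $s=0$ and has positive derivative there. The claim is proved.

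If $\delta>\delta_W$, sum (11) over $l>m$. By continuity and compactness, all the exponents are eventually below a negative constant.

If $\delta<\delta_W$, apply the same argument to

$$
1-P_1=\gamma_k+\sum_{l=k+1}^mP(L=l).
$$

Here Lemma 4 covers the first term, because $\psi_W=-\psi_{ext}$ when $\nu=\zeta$. ∎

## VIII. Conclusion

The Xu–Hassibi tradeoff follows from examining one optimal vertex at the moment when a dual certificate first exists. The combinatorial exponent counts the choices of tight constraints, the external exponent measures the feasibility of the vertex, and the internal exponent comes from its optimality. The resulting weak threshold is exact. As in [1], the sectional and strong thresholds come from union bounds, and we claim no converse for them.

## IX. Appendix

### A. Proof of Lemma 6

The function $\psi_{com}$ is continuous. By (13), $\psi_{int}$ is locally the maximum of a jointly continuous function over a fixed compact interval, so it is continuous too.

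The same reasoning applies to $\psi_{ext}$ where $\nu<1$, because the expression $f(t)$ in (4) tends to infinity as $t\to0$ and as $t\to\infty$, locally uniformly in $(\nu,\zeta)$. At $\nu=1$ we have $\psi_{ext}=0$. Continuity there follows from

$$
0\le\psi_{ext}\le C^2t^2/2-(1-\nu)\log p(t)
$$

by letting first $\nu\to1$ and then $t\to0$.

For the second assertion, note that $\psi_{com}\le3\log2$ and $\psi_{ext}\ge0$. Take $s=1/(C\sqrt\zeta)$ in (5) and use $Q(s)\le e^{-s^2/2}/s$. This gives

$$
\psi_{int}\ge-\frac12+(\nu-\zeta)\log\frac1{C\sqrt\zeta},
$$

which tends to infinity as $\zeta\to0$, uniformly in $\nu\in[\delta,1]$. ∎

### B. Agreement with the Exponents of Xu and Hassibi

This subsection only compares definitions. With $\zeta=\rho\delta$, formula (3) is the combinatorial exponent of [1].

The external exponent derived in [1, Section VI] is the minimum over $x>0$ of $\nu'x^2-(1-\nu)\log\operatorname{erf}(x)$. This is (4) with $t=\sqrt2\,x$. The display in [1, Section V] has $\nu$ in place of $\nu'$ in front of the square. Since $\nu\le\nu'$, Theorem 1 covers that reading as well.

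For the internal exponent, let $\nu>\zeta$ and put

$$
a=\frac{\nu-\zeta}{C^2\zeta},\qquad\Lambda(s)=\frac{s^2}2+\log(2Q(-s)),\qquad\Lambda^*(y)=\sup_s\{sy-\Lambda(s)\}.
$$

The number $a$ is written $(1-\gamma')/\gamma'$ in [1], and the exponent is defined there as

$$
(\nu-\zeta)\Big[\log2+\min_{y>0}\Big\{\frac{ay^2}2+\Lambda^*(y)\Big\}\Big].
$$

The expression in braces in (5) equals $(\nu-\zeta)\big[\log2-s^2/(2a)-\Lambda(-s)\big]$. For all $y$ and $s$,

$$
\frac{ay^2}2+\Lambda^*(y)\ \ge\ \frac{ay^2}2-sy-\Lambda(-s)\ \ge\ -\frac{s^2}{2a}-\Lambda(-s).
$$

A maximizer $s$ in (5) is positive, since the derivative at $0$ is positive. It therefore satisfies $\Lambda'(-s)=s/a$. For this $s$ and $y=s/a$, both inequalities are equalities, the first by the convexity of the cumulant generating function $\Lambda$. Hence the two definitions agree.
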